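\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[scale=0.8,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\go}{\omega}
\newcommand{\gb}{\beta}
\newcommand{\ga}{\alpha}
\newcommand{\ind}{\mathbf 1}

\newtheorem{assump}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\title{One-dimensional polymers in random environments:\\ localization at the lattice scale}
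\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article deals with the \emph{non-directed polymer} on $\bbZ$: a simple random walk of length $N$ that collects a potential $\gb\go_x-h$ once at each site it visits, the $\go_x$ being i.i.d. Berger, Huang, Torri and Wei described its range on the macroscopic scale. For $h>0$, Bouchot then located the two edges of the range up to $o(N^{2/9})$ and conjectured a local limit theorem for Gaussian disorder. We prove that the environment determines both edges up to $O(1)$, for every $\gb>0$, every $h\in\bbR$ and every non-degenerate disorder, with a tail bound that is uniform in $N$ and $h$. For centered disorder (attracted to a stable law if $h=0$), we also identify the limit in distribution of the quenched law of the edges, without any rescaling. It is built from random walks conditioned to stay negative, and for $h\geq0$ it gives the term of order one in the log-partition function. As a by-product, we establish the phase transition that was predicted inside the folded region.
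\end{abstract}

\section{Introduction}

We study a random walk that interacts with a static random environment through the set of sites it visits. The model was introduced in \cite{H19}. Its phase diagram in dimension one was obtained by Berger, Huang, Torri and Wei \cite{BHTW}, and higher dimensions are considered in \cite{BTW,TW}. In dimension one the range is an interval, and our question is how precisely the environment determines this interval.

\subsection{The model}

Let $(S_n)_{n\geq0}$ be the simple symmetric random walk on $\bbZ$ with $S_0=0$, and let $\bP$ be its law. We set $M_N^-:=\min_{n\leq N}S_n$ and $M_N^+:=\max_{n\leq N}S_n$. These are the \emph{edges} of the range $\cR_N=[M_N^-,M_N^+]\cap\bbZ$. The environment $\go=(\go_x)_{x\in\bbZ}$ is i.i.d.\ with law $\bbP$. The \emph{polymer measure} with parameters $\gb$ and $h\in\bbR$ is
\begin{equation}
\frac{\mathrm d\bP^\go_{N,\gb,h}}{\mathrm d\bP}(S):=\frac1{Z^\go_{N,\gb,h}}\exp\Big(\sum_{x\in\cR_N}(\gb\go_x-h)\Big).
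\end{equation}
We usually write $\bP_N^\go$ and $Z_N^\go$. Unless stated otherwise, $\gb>0$ and $\go_0$ is not a.s.\ constant.

\subsection{Setting of the paper and known results}

The following assumption is the one made in \cite{BHTW}. We need it only for some of our statements.

\begin{assump}\label{A}
Either $\ga=2$, $\bbE[\go_0]=0$ and $\bbE[\go_0^2]=1$; or $\ga\in(0,1)\cup(1,2)$, $t^\ga\bbP(\go_0>t)\to p\in(0,1]$ and $t^\ga\bbP(\go_0<-t)\to1-p$ as $t\to\infty$, with $\bbE[\go_0]=0$ if $\ga>1$.
\end{assump}

Under this assumption and for fixed $\gb,h$, Theorem~1.1 of \cite{BHTW} gives the following picture.
\begin{itemize}
\item If $\ga>1$ and $h>0$, the range has size $(c_h+o(1))N^{1/3}$, where $c_h:=(\pi^2/h)^{1/3}$.
\item If $\ga>1$ and $h=0$, the environment determines the edges up to $o(N^\xi)$, where $\xi=\frac{\ga}{2\ga-1}\in[\frac23,1)$. In particular,
\begin{equation}\label{known}
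\text{under $\bbE[\bP_N^\go(\cdot)]$, the variable $N^{-\xi}|\cR_N|$ converges in law to a limit in $(0,\infty)$.}
\end{equation}
\item If $\ga>1$ and $h<0$, then $|S_N|=(\tanh|h|+o(1))N$.
\item If $\ga<1$, the environment determines the edges up to $o(N)$.
\end{itemize}
The sharpest result we know of is due to Bouchot \cite{Bo23} and concerns $h>0$. He shows that the environment determines the edges up to $o(N^{1/3})$, and up to $o(N^{2/9})$ if $\bbE[|\go_0|^{3+\eta}]<\infty$ for some $\eta>0$. In the latter case he expands $\log Z_N^\go$ up to $o(N^{1/9})$. For Gaussian disorder, he conjectures a local limit theorem on the scale $O(1)$.

\subsection{Presentation of a first result}

Our first theorem replaces all these windows by $O(1)$. Let $m_N^\pm=m_N^\pm(\go)$ be the smallest median of $M_N^\pm$ under $\bP^\go_{N,\gb,h}$, and put $D(\gb):=\bbE[1\wedge\gb^2(\go_0-\go_1)^2]>0$.

\begin{theorem}\label{thm:loc}
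There is an absolute constant $C$ such that, for every non-degenerate law of $\go_0$ and all $N\geq1$, $\gb>0$, $h\in\bbR$ and $L>0$,
\begin{equation}\label{loc1}
\bbE\Big[\bP^\go_{N,\gb,h}\big(|M_N^\pm-m_N^\pm|\geq L\big)\Big]\leq\frac{C}{\sqrt{D(\gb)L}}\,.
\end{equation}
Under Assumption~\ref{A}, there is a constant $C'$, depending only on the law of $\go_0$, such that
\begin{equation}\label{loc2}
\bbE\Big[\bP^\go_{N,\gb,h}\big(|M_N^\pm-m_N^\pm|\geq L\big)\Big]\leq\frac{C'}{(1\wedge\gb)\,L^{1/\ga}}\,.
\end{equation}
\end{theorem}

\subsection{Parameters depending on $N$}

The phase diagram of \cite{BHTW} is drawn for
\begin{equation}\label{vary}
\gb_N=\hat\gb N^{-\gamma},\qquad h_N=\hat hN^{-\zeta},\qquad\text{with }\hat\gb>0\text{ and }\hat h,\gamma,\zeta\in\bbR .
\end{equation}
Theorem~\ref{thm:loc} is not asymptotic, so it applies in every region of that diagram and on every boundary. Under Assumption~\ref{A}, the quenched fluctuations of the edges are at most of order $1\vee N^{\ga\gamma}$, whatever $\hat h$ and $\zeta$.

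\section{Some heuristics}\label{sec:heur}

For $n\geq0$, put $\Sigma_n^\pm:=\sum_{i=1}^n\go_{\pm i}$. The quenched law of $(-M_N^-,M_N^+)$ is
\begin{equation}\label{mu}
\mu_N(x,y)\propto\pi_N(x,y)\,e^{\gb(\Sigma_x^-+\Sigma_y^+)},\qquad \pi_N(x,y):=e^{-h(x+y)}p_N(x,y),
\end{equation}
where $p_N(x,y):=\bP(M_N^-=-x,M_N^+=y)$. Each edge thus sees a random walk potential, and the edges interact through the deterministic factor $\pi_N$.

The energies of two positions at distance $L$ differ by a random amount of order $\gb L^{1/\ga}$. They should therefore have comparable weights with probability at most of order $1/(\gb L^{1/\ga})$. The difficulty is that the environment selects the relevant positions among a diverging number of candidates, so a union bound is too costly. We will use instead the following observation. If $y<y'$, if $y$ beats all the sites on its left and if $y'$ beats all the sites on its right, then the optimum lies in $[y,y']$ \emph{whatever the environment between them}. That part of the environment is then free to break the tie, and the sum over the candidates is paid for by the total mass of $\mu_N$.

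When $\bbE[\go_0]=0$, the potential has no linear trend, so $\log\pi_N$ should have a vanishing slope at an interior optimum. Near such an edge, one then expects the potential to look like a random walk seen from its maximum.

\section{Main results}

We first define the limiting object. Suppose that $\bbE[\go_0]=0$. The walk $\Sigma^+$ then oscillates, so the times $\tau^+:=\min\{n\geq1:\Sigma^+_n>0\}$ and $\tau^-:=\min\{n\geq1:\Sigma_n^+\leq0\}$ are a.s.\ finite.

\begin{definition}\label{def:W}
Let $(\eta_0,\eta_{-1},\dots)$ be the concatenation of i.i.d.\ copies of the word $(\go_{\tau^+},\dots,\go_2,\go_1)$. Independently, let $(\eta_1,\eta_2,\dots)$ be the concatenation of i.i.d.\ copies of $(\go_{\tau^-},\dots,\go_2,\go_1)$. Define $(W_j)_{j\in\bbZ}$ by $W_0=0$ and $W_j-W_{j-1}=\eta_j$, and set
\[
\cZ:=\sum_{j\in\bbZ}e^{\gb W_j},\qquad \fg(j):=e^{\gb W_j}/\cZ .
\]
Finally, let $(W',\cZ',\fg')$ be an independent copy, and let $\varepsilon$ be uniform on $\{0,1\}$ and independent of the rest.
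\end{definition}

This is Tanaka's construction \cite{Ta} of the two-sided walk conditioned to satisfy $W_j<0$ for $j<0$ and $W_j\leq0$ for $j>0$. Our proof will show along the way that $\cZ<\infty$ a.s.

\subsection{Statement of the results}

In the next two theorems $\gb$ and $h$ are fixed, and $\Rightarrow$ denotes convergence in law under $\bbP$. Note that a non-zero mean of $\go_0$ can be absorbed into $h$.

\begin{theorem}[\textbf{Case $h\geq0$}]\label{thm:pos}
Suppose either that $h>0$ and $\bbE[\go_0]=0$, or that $h=0$ and Assumption~\ref{A} holds with $\ga\in(1,2]$. There are integers $x_N=x_N(\go)$ and $y_N=y_N(\go)$ such that
\begin{equation}\label{llt}
\Big(\bP_N^\go\big(M_N^-=-x_N-i,\ M_N^+=y_N+j\big)\Big)_{i,j\in\bbZ}\ \Rightarrow\ \big(\fg'(i)\,\fg(j)\big)_{i,j\in\bbZ}\qquad\text{in }\ell^1(\bbZ^2).
\end{equation}
Moreover,
\begin{equation}\label{Z1}
\log Z_N^\go-\max_{x,y\geq0}\Big\{\sum_{i=-x}^y(\gb\go_i-h)+\log p_N(x,y)\Big\}\ \Rightarrow\ \log(\cZ\cZ').
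\end{equation}
When $h>0$, we have more explicitly
\begin{equation}\label{Z2}
\log Z_N^\go-\max_{x,y\geq1}H_N(x,y)\ \Rightarrow\ \log\Big(\frac8\pi(\cosh h-1)\,\cZ\cZ'\Big),
\end{equation}
where $H_N(x,y):=\gb\sum_{i=-x}^y\go_i-h(x+y)-\frac{\pi^2N}{2(x+y)^2}+\log\sin\frac{\pi x}{x+y}$.
\end{theorem}

For $h<0$, one edge stays near the origin and the other one feels the periodicity of the walk. Let $\vartheta(n):=1$ for even $n$ and $\vartheta(n):=e^{-|h|}$ for odd $n$. We define probability measures on $\bbN_0=\{0,1,\dots\}$ and on $\bbZ$ by
\[
\lambda^\pm(i)\propto e^{\gb\Sigma_i^\pm-|h|i},\qquad \fg_h(j)\propto\vartheta(\varepsilon+j)\,e^{\gb W_j}.
\]

\begin{theorem}[\textbf{Case $h<0$}]\label{thm:neg}
Suppose that $h<0$ and $\bbE[\go_0]=0$. There are a sign $\sigma_N(\go)\in\{+,-\}$ and an integer $r_N(\go)$, with $r_N/N\to\tanh|h|$ in $\bbP$-probability, such that $\rho_N(j):=\bP_N^\go(|M_N^{\sigma_N}|=r_N+j)$ satisfies $\rho_N\Rightarrow\fg_h$ in $\ell^1(\bbZ)$. Moreover, in $\bbP$-probability,
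\[
\sum_{i\geq0,\ j\in\bbZ}\Big|\bP_N^\go\big(|M_N^{-\sigma_N}|=i,\ |M_N^{\sigma_N}|=r_N+j\big)-\lambda^{-\sigma_N}(i)\,\rho_N(j)\Big|\longrightarrow0 .
\]
\end{theorem}

Our last result concerns the folded region $R_5$ of \cite{BHTW}, where $\hat h>0$. For $\ga\in(1,2]$, this is the region $-1<\zeta<\frac12$, $\gamma>\frac{(2\ga+1)\zeta-(\ga-1)}{3\ga}$. It is shown in \cite[Section~3.1]{BHTW} that in $R_5$ the range has size $(c_{\hat h}+o(1))N^\xi$ with $\xi=\frac{1+\zeta}3$, with or without disorder. The following transition was predicted in \cite[Comment~4]{BHTW}. The point $\gamma=\zeta=0$ was treated in \cite{Bo23}.

\begin{theorem}[\textbf{Region 5}]\label{thm:R5}
Suppose that Assumption~\ref{A} and \eqref{vary} hold, with $\hat h>0$ and $(\gamma,\zeta)$ in $R_5$.
\begin{enumerate}
\item[(i)] If $\gamma<\xi/\ga$, then $\bP_N^\go(|M_N^\pm-m_N^\pm|\geq\delta N^\xi)\to0$ in $\bbP$-probability, for every $\delta>0$.
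\item[(ii)] If $\gamma>\xi/\ga$, then $\|\bP^\go_{N,\gb_N,h_N}-\bP^\go_{N,0,h_N}\|_{\rm TV}\to0$ in $\bbP$-probability.
\end{enumerate}
\end{theorem}

In case (ii) the position of the range remains random on the scale $N^\xi$, since this holds for the homogeneous model \cite{Bo22}.

\subsection{Some comments on the results}

\noindent\textbf{Comment 1.} For $h>0$, Theorem~\ref{thm:pos} is a version in distribution of the local limit theorem conjectured in \cite{Bo23}, and it requires only a first moment. The conjecture itself is formulated almost surely, for a specific coupling of a Gaussian environment, with a centering read from limiting variational problems. We do not prove that formulation: our centering is read from the discrete environment. It lies at a tight distance from the edges, so the results of \cite{BHTW,Bo23} describe its position on larger scales.

\smallskip\noindent\textbf{Comment 2.} The scale $O(1)$ cannot be improved, since $\fg$ has full support. As a bound uniform in $N$ and $h$, \eqref{loc2} is also of the right order. Indeed, take $N^{-1/\ga}\leq\gb\leq1$ and let $h\to-\infty$. Only the two straight paths survive, with weights proportional to $e^{\gb\Sigma_N^\pm}$. On the event $\{\gb|\Sigma_N^+-\Sigma_N^-|\leq1\}$, a deviation of $N/2$ from any centering has quenched probability at least $1/(1+e)$. Half of the law of $\gb\Sigma_N^+$ is carried by $O(\gb N^{1/\ga})$ unit intervals, so by the Cauchy--Schwarz inequality this event has probability at least $c/(\gb N^{1/\ga})$.

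\smallskip\noindent\textbf{Comment 3.} The measure $\fg$ goes back to Golosov's work on Sinai's walk \cite{Go}, see also \cite{GPS}. Comets and Nguyen \cite{CN} obtained it, in the same topology as here, for the endpoint of the stationary log-gamma polymer. In these works the potential is exactly a random walk, which can be split at its extremum \cite{Be,Ta}. Here the factor $\pi_N$ couples the two edges. Our contribution consists of Propositions~\ref{prop:rep} and~\ref{prop:env}, which require no information on the global shape of that factor.

\smallskip\noindent\textbf{Comment 4.} Theorem~\ref{thm:loc} covers $\ga<1$, but we do not identify the local limit in that case. The slope of $\log\pi_N$ at the optimum has no reason to vanish there.

\subsection{Organisation of the proof and useful notation}

Section~\ref{sec:proof} contains the proofs of Theorems~\ref{thm:loc}, \ref{thm:R5} and~\ref{thm:pos}, in that order. Theorem~\ref{thm:neg} is proved in Section~\ref{sec:neg}. The estimates on $p_N$ are gathered in Appendix~\ref{app}.

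We write $z=(x,y)$ for points of $\bbZ^2$, $|z|$ for the sup norm, and $\go^-:=(\go_i)_{i\leq0}$. A \emph{weight} is a deterministic function $w:\bbZ^2\to[0,\infty)$ whose support is a non-empty finite subset of $\bbN_0^2$. It defines the random probability measure
\[
\mu_w(x,y)\propto w(x,y)\,e^{\gb(\Sigma_x^-+\Sigma_y^+)},
\]
so that $\mu_N=\mu_{\pi_N}$. The \emph{mode} of $\mu_w$ is its maximizer. In case of a tie, we take the smallest $y$ and then the smallest $x$.

Let $Q_\gb(\ell):=\sup_u\bbP(\gb\Sigma^+_\ell\in[u,u+1])$, which is non-increasing in $\ell$. We use two classical bounds:
\begin{equation}\label{Q}
Q_\gb(\ell)\leq\frac{C}{\sqrt{D(\gb)\ell}}\,,\qquad\text{and, under Assumption~\ref{A},}\qquad Q_\gb(\ell)\leq\frac{C'}{(1\wedge\gb)\ell^{1/\ga}}\,.
\end{equation}
The first one, where $C$ is absolute, is Esseen's form of the Kolmogorov--Rogozin inequality \cite[Ch.~III]{Pe}. For the second one, let $\chi$ be the characteristic function of $\go_0$. Assumption~\ref{A} gives $1-|\chi(t)|^2\geq c|t|^\ga$ on some interval $[-t_0,t_0]$. Esseen's bound $Q_1(\ell)\leq C_{t_0}\int_{-t_0}^{t_0}|\chi(t)|^\ell\,\mathrm dt$, also in \cite[Ch.~III]{Pe}, then yields $Q_1(\ell)=O(\ell^{-1/\ga})$. Finally, $Q_\gb\leq(1+1/\gb)Q_1$.

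\section{Proof of the main results}\label{sec:proof}

\subsection{Localization: proof of Theorem~\ref{thm:loc}}

Let $(x,y)$ and $(x',y')$ denote two independent samples of $\mu_w$ in the same environment.

\begin{proposition}\label{prop:rep}
For every weight $w$ and every integer $\ell\geq1$,
\[
\bbE\big[\mu_w^{\otimes2}(2\ell\leq|y-y'|<4\ell)\big]\leq36\,Q_\gb(\ell).
\]
By symmetry, the same bound holds for $|x-x'|$.
\end{proposition}

\begin{proof}
We work conditionally on $\go^-$. For $I\subset\bbN_0$, put
\[
Z(I):=\sum_{y\in I}\nu(y)e^{\gb\Sigma_y^+},\qquad\text{where }\ \nu(y):=\sum_xw(x,y)e^{\gb\Sigma_x^-}\ \text{ is now fixed.}
\]
The law of $y$ is $\mu(I):=Z(I)/Z(\bbN_0)$. Let $J_k:=[k\ell,(k+1)\ell)$. If $y\in J_k$ and $2\ell\leq y'-y<4\ell$, then $y'\in J_{k+r}$ for some $r\in\{2,3,4\}$. We claim that for these values of $r$,
\begin{equation}\label{key}
\bbE[\mu(J_k)\mu(J_{k+r})]\leq\tfrac32Q_\gb(\ell)\,\bbE[\mu(J_k\cup\dots\cup J_{k+r})].
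\end{equation}
We may assume that $\nu$ charges both $J_k$ and $J_{k+r}$. Let $s:=\max J_k$ and $t:=\min J_{k+r}$, so that $t-s\geq\ell$. Define
\[
a:=\frac{Z(J_k)}{Z([0,s])},\qquad b:=\frac{Z(J_{k+r})}{Z([t,\infty))},\qquad U:=\log\frac{e^{-\gb\Sigma_t^+}Z([t,\infty))}{e^{-\gb\Sigma_s^+}Z([0,s])}.
\]
None of $a,b,U$ depends on $(\go_i)_{s<i\leq t}$. Set $\phi(u):=e^u/(1+e^u)^2$. Since $Z(\bbN_0)\geq Z([0,s])+Z([t,\infty))$, we have
\[
\mu(J_k)\mu(J_{k+r})\leq ab\,\phi\big(U+\gb(\Sigma_t^+-\Sigma_s^+)\big).
\]
Note that $\sum_{n\in\bbZ}\sup_{[n,n+1]}\phi\leq2\phi(0)+\int\phi=\frac32$. Integrating first over $(\go_i)_{s<i\leq t}$, we get
\[
\bbE[\mu(J_k)\mu(J_{k+r})]\leq\tfrac32Q_\gb(\ell)\,\bbE[ab].
\]
On the other hand, in every environment,
\[
\mu(J_k\cup\dots\cup J_{k+r})=a\,\mu([0,s])+\mu((s,t))+b\,\mu([t,\infty))\geq a\wedge b\geq ab .
\]
This proves \eqref{key}. We now sum over $k$, using $\sum_k\mu(J_k\cup\dots\cup J_{k+r})\leq r+1$, and then over $r$ and the two orderings of $y,y'$. The resulting constant is $2\cdot\frac32\cdot(3+4+5)=36$.
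\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
The bounds are trivial for $L<2$ if the constants are large enough. For $L\geq2$, Proposition~\ref{prop:rep} gives, for every weight $w$,
\begin{equation}\label{dyadic}
\bbE\big[\mu_w^{\otimes2}(|y-y'|\geq L)\big]\leq36\sum_{j\geq0}Q_\gb\big(2^j\lfloor L/2\rfloor\big).
\end{equation}
If $m$ is a median of $y$, then $\mu_w(|y-m|\geq L)\leq2\mu_w^{\otimes2}(|y-y'|\geq L)$. It remains to take $w=\pi_N$, insert \eqref{Q} and sum a geometric series.
\end{proof}

We record what \eqref{dyadic} says about the mode.

\begin{lemma}\label{lem:mode}
Fix $\gb>0$. Let $(w_N)$ be any sequence of weights, and let $\hat z_N$ be the mode of $\mu_{w_N}$.
\begin{enumerate}
\item[(i)] The sequence $1/\mu_{w_N}(\hat z_N)$ is tight.
\item[(ii)] We have $\lim_{L\to\infty}\sup_N\bbE[\mu_{w_N}(|z-\hat z_N|\geq L)]=0$.
\item[(iii)] For each $A\geq0$, the sequence $\max\{|z-\hat z_N|:\mu_{w_N}(z)\geq e^{-A}\mu_{w_N}(\hat z_N)\}$ is tight.
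\item[(iv)] Let $\tilde w_N\leq w_N$ be weights such that $\tilde w_N(\hat z_N)/w_N(\hat z_N)\to1$ in probability, and let $z_N$ be the mode of $\mu_{\tilde w_N}$. Then $\mu_{w_N}(z_N)/\mu_{w_N}(\hat z_N)\to1$ in probability, and $z_N-\hat z_N$ is tight.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q_N(L):=\mu_{w_N}^{\otimes2}(|z-z'|\geq L)$ for $L\in\bbN$. By \eqref{dyadic}, its analogue for $x$, and \eqref{Q}, we have $\sup_N\bbE[q_N(L)]\to0$ as $L\to\infty$. Item (i) follows from $1-q_N(L)\leq(2L)^2\mu_{w_N}(\hat z_N)$. Items (ii) and (iii) then follow from
\[
\mu_{w_N}(\hat z_N)\,\mu_{w_N}(|z-\hat z_N|\geq L)\leq q_N(L).
\]
For (iv), the maximality of $z_N$ and the inequality $\tilde w_N\leq w_N$ give $\mu_{w_N}(z_N)/\mu_{w_N}(\hat z_N)\geq\tilde w_N(\hat z_N)/w_N(\hat z_N)$. We conclude with (iii).
\end{proof}

\subsection{Region 5: proof of Theorem~\ref{thm:R5}}

Item (i) is \eqref{loc2} with $L=\delta N^\xi$. For (ii), fix $K>c_{\hat h}$. Both measures give a probability tending to $1$ to the event $\{|\cR_N|\leq KN^\xi\}$. Conditionally on this event, their relative density lies in $[e^{-2\delta_N},e^{2\delta_N}]$, where
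\[
\delta_N:=\gb_N\max_{n\leq KN^\xi}|\Sigma_n^-|+\gb_N\max_{n\leq KN^\xi}|\Sigma_n^+| .
\]
By the functional limit theorem, $N^{\gamma-\xi/\ga}\delta_N$ is tight. Hence $\delta_N\to0$ in probability. \qed

\subsection{The environment seen from the mode}

In this subsection $\bbE[\go_0]=0$. We fix $k\geq1$ and set
\[
\Theta_y:=\big(y\bmod2,\ (\go_{y+j})_{-k<j\leq k}\big),\qquad\Theta_\infty:=\big(\varepsilon,\ (\eta_j)_{-k<j\leq k}\big).
\]

\begin{proposition}\label{prop:env}
Let $w_N$ be weights, and let $\cB_N$ be deterministic families of disjoint finite intervals of $\bbN_0$. Suppose that $w_N(x,\cdot)$ is constant on each $B\in\cB_N$, for every $x$. Let $(x_N,y_N)$ be the mode of $\mu_{w_N}$, and let $E_N$ be the event that $y_N$ belongs to an interval $B(y_N)\in\cB_N$. Suppose that
\begin{equation}\label{far}
\lim_{N\to\infty}\bbP\big(E_N,\ y_N-\min B(y_N)\leq L\big)=0\qquad\text{for every }L.
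\end{equation}
Then, for every bounded measurable $\Phi$ and all uniformly bounded measurable $F_N$,
\[
\lim_{N\to\infty}\bbE\Big[F_N(\go^-,x_N)\big(\Phi(\Theta_{y_N})-\bbE[\Phi(\Theta_\infty)]\big)\ind_{E_N}\Big]=0 .
\]
\end{proposition}

The proof has three steps: (1) we treat the maximum of a free random walk; (2) we add a deterministic potential and find a long free piece of walk around the maximizer; (3) we condition on $\go^-$ and use localization. We assume without loss of generality that $|\Phi|\leq1$, $|F_N|\leq1$ and $\bbE[\Phi(\Theta_\infty)]=0$.

\paragraph*{Step 1.} The next lemma is essentially classical \cite{Be,Ta}. We include a proof because we need to keep track of the parity.

\begin{lemma}\label{lem:free}
Let $K_n$ be the first maximizer of $\Sigma^+$ on $\{0,\dots,n\}$. Then $K_n\wedge(n-K_n)\to\infty$ in probability, and the law of $\Theta_{K_n}$ converges in total variation to that of $\Theta_\infty$.
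\end{lemma}

\begin{proof}
The event $\{K_n=i\}$ is the intersection of two independent events. The first is that $i$ is a strict ascending ladder epoch of $\Sigma^+$. The second is that $n-i$ is a weak descending ladder epoch of the walk with steps $\go_n,\go_{n-1},\dots$ By time reversal, their probabilities are $u_i^+$ and $u^-_{n-i}$, where $u_i^\pm:=\bbP(\tau^\mp>i)$. Both sequences decrease to $0$, which proves the first claim. Moreover,
\[
\sum_{i<n}\big|\bbP(K_n=i+1)-\bbP(K_n=i)\big|\leq\sum_{i<n}(u^+_i-u^+_{i+1})u^-_{n-i}+\sum_{i<n}(u^-_i-u^-_{i+1})u^+_{n-i},
\]
which vanishes by dominated convergence. Hence $K_n\bmod2$ is asymptotically uniform.

Now condition on $i$ being a strict ascending ladder epoch. Let $\Gamma$ be a measurable set of $k$-tuples of ladder excursions, all of total length $l\leq i$, and let $P(\Gamma)$ be its probability for i.i.d.\ excursions. By the renewal property, the conditional probability that $k$ excursions precede $i$ and form an element of $\Gamma$ is $P(\Gamma)u^+_{i-l}/u^+_i\geq P(\Gamma)$. The total variation distance to $P$ is therefore at most $P(\text{total length}>i)$, which vanishes as $i\to\infty$. Reading these excursions backwards from $i$ produces the beginning of the sequence $(\eta_0,\eta_{-1},\dots)$.

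The same argument applies to the reversed walk on the right of $i$. Thus, given $K_n=i$, the law of $(\go_{i+j})_{-k<j\leq k}$ tends to that of $(\eta_j)_{-k<j\leq k}$ in total variation as $i\wedge(n-i)\to\infty$. The lemma follows.
\end{proof}

\paragraph*{Step 2.} Let $G:\bbN_0\to[-\infty,\infty)$ be deterministic, with $\{G>-\infty\}$ finite and non-empty. Let $y^*$ be the first maximizer of $V(y):=\Sigma_y^++G(y)$. Let $\cB$ be a family of disjoint intervals, on each of which $G$ is finite and constant. We define
\[
\cD_A:=\bigcup_{B\in\cB}\Big\{y^*\in B,\ \max_{y\leq\min B}V(y)\geq V(y^*)-A\Big\}.
\]

\begin{lemma}\label{lem:G}
For every $\delta>0$ there is $A<\infty$, not depending on $G$, $\cB$ or $\go^-$, such that
\[
\sum_{B\in\cB}\Big|\bbE\big[\Phi(\Theta_{y^*})\ind_{\{y^*\in B\}}\,\big|\,\go^-\big]\Big|\leq2\delta+\bbP(\cD_A).
\]
\end{lemma}

\begin{proof}
Call $y$ a \emph{left record} if $V(y)>V(y')$ for all $y'<y$, and a \emph{right record} if $V(y)\geq V(y')$ for all $y'>y$. For $s\leq t$ in the same $B\in\cB$, let $E_{s,t}$ be the event that $s$ is the first left record in $B$ and $t$ is the last right record in $B$.

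The point $y^*$ is a record of both kinds. It is at least every left record and at most every right record. So the events $E_{s,t}$ partition $\{y^*\in B\}$, and on $E_{s,t}$ the point $y^*$ is the first maximizer of $\Sigma^+$ on $[s,t]$. Furthermore, \emph{$E_{s,t}$ does not depend on $(\go_i)_{s<i\leq t}$}. By Lemma~\ref{lem:free}, there is thus $m=m(\delta)$ such that
\[
\big|\bbE[\Phi(\Theta_{y^*})\ind_{E_{s,t}}\mid\go^-]\big|\leq\delta\,\bbP(E_{s,t})\qquad\text{if }t-s\geq m .
\]
Here the shift of parity by $s$ is harmless, because $\varepsilon$ is uniform and independent of $\eta$. It remains to find $A$ such that
\begin{equation}\label{short}
\sum_{t-s<m}\bbP(E_{s,t})\leq\delta+\bbP(\cD_A),
\end{equation}
where the sum runs over all the intervals of $\cB$.

\smallskip\noindent\textit{Reduction to a large jump.}
Let $a>0$. Suppose that $E_{s,t}$ occurs with $t-s<m$, and that $\go_i\leq a$ for all $i\in(s,t]$. Then $V(s)\geq V(y^*)-(m-1)a$. If $s=\min B$, then $\cD_{ma}$ occurs. If $s>\min B$ and $\go_s\leq a$, then $V(s-1)\geq V(y^*)-ma$. The first maximizer of $V$ on $[0,s-1]$ is a left record, so it lies to the left of $B$, and again $\cD_{ma}$ occurs. Therefore
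\begin{equation}\label{short2}
\sum_{t-s<m}\bbP(E_{s,t})\leq\bbP(\cD_{ma})+m\,\bbP(\go_0>a)+\sum_{r=0}^{m-1}\sum_{s\in I_r}\bbP(E_{s,s+r},\ \go_s>a),
\end{equation}
where $I_r$ is the set of $s$ such that $[s-1,s+r]$ is contained in an interval of $\cB$.

\smallskip\noindent\textit{Large jumps are unlikely.}
For $u\geq0$, put
\[
\Psi_r(u):=\sum_{s\in I_r}\bbP\Big(\max_{y\leq s-1}V(y)\leq V(s-1)+u\Big)\,\bbP(s+r\text{ is a right record}).
\]
If $s\in I_r$ is a left record, then $\max_{y\leq s-1}V(y)<V(s-1)+\go_s$. By independence, the inner sum in \eqref{short2} is thus at most $\bbE[\Psi_r(\go_0)\ind_{\{\go_0>a\}}]$.

Choose $c>0$ such that $p_0:=\bbP(\go_0\leq-c)>0$. Say that $s\in I_r$ is \emph{marked} if both events in the definition of $\Psi_r(u)$ occur and $\go_s,\dots,\go_{s+r}\leq-c$. The expected number of marked sites is $p_0^{r+1}\Psi_r(u)$. If $s$ is marked, then $V(y)\leq V(s-1)-c$ for all $y\geq s$. Hence any two marked sites $s<s'$ satisfy
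\[
c\leq V(s-1)-V(s'-1)\leq u .
\]
There are therefore at most $1+u/c$ marked sites, and $\Psi_r(u)\leq p_0^{-m}(1+u/c)$.

The last two terms of \eqref{short2} add up to at most $2mp_0^{-m}\,\bbE[(1+\go_0/c)\ind_{\{\go_0>a\}}]$. Since $\go_0$ is integrable, this is smaller than $\delta$ for large $a$. We obtain \eqref{short} with $A=ma$.
\end{proof}

\paragraph*{Step 3.} We conclude the proof of Proposition~\ref{prop:env}. Given $\go^-$, we apply Lemma~\ref{lem:G} to
\[
G(y):=\max_x\big\{\Sigma_x^-+\gb^{-1}\log w_N(x,y)\big\}
\]
and to the intervals of $\cB_N$ on which $G$ is finite. Then $y^*=y_N$. On $\{y_N\in B\}$, the point $x_N$ is the first maximizer of $x\mapsto w_N(x,\min B)e^{\gb\Sigma_x^-}$, which depends only on $\go^-$ and $B$. The expectation in the proposition is thus at most $2\delta+\bbP(\cD_A)$ in absolute value.

On $\cD_A$, some point $z$ with $\mu_{w_N}(z)\geq e^{-\gb A}\mu_{w_N}(x_N,y_N)$ lies at distance at least $y_N-\min B(y_N)$ from the mode. By Lemma~\ref{lem:mode}(iii) and \eqref{far}, we get $\bbP(\cD_A)\to0$. Since $\delta$ is arbitrary, the proof is complete. \qed

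\subsection{The case $h\geq0$: proof of Theorem~\ref{thm:pos}}\label{sec:pos}

Let $\hat z_N=(\hat x_N,\hat y_N)$ be the mode of $\mu_N$. We show that $\pi_N$ is almost constant around $\hat z_N$, we make it exactly constant, and we apply Proposition~\ref{prop:env}.

\paragraph*{Step 1.} We prove that for every $k$,
\begin{equation}\label{flat}
\Delta_N(k):=\max_{|z-\hat z_N|\leq k}\Big|\log\frac{\pi_N(z)}{\pi_N(\hat z_N)}\Big|\longrightarrow0\qquad\text{in probability.}
\end{equation}
Call a sequence of points $(x,y)\in\bbN_0^2$, indexed by $N$ or by a subsequence, \emph{admissible} if $x+y\sim c_hN^{1/3}$ in the case $h>0$, and if $N^{3/5}\ll x+y\ll N$ in the case $h=0$. By Lemmas~\ref{lem:fold} and~\ref{lem:stretch}(i), along any admissible sequence,
\begin{equation}\label{ratio}
\lim\frac{\pi_N(x+1,y)}{\pi_N(x,y)}=1\ \text{ if }x\wedge y\to\infty,\qquad\liminf\frac{\pi_N(x+1,y)}{\pi_N(x,y)}\geq1\ \text{ if $x$ is constant.}
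\end{equation}
The same holds with the roles of $x$ and $y$ exchanged.

Let $h>0$ and $\hat T:=\hat x_N+\hat y_N$. We compare $\hat z_N$ with the point $x=y=\lfloor c_hN^{1/3}/2\rfloor$, using Lemma~\ref{lem:fold} and the strong law $\Sigma^\pm_n=o(n)$. This gives a.s., for every $\delta>0$,
\[
(h-\delta)\hat T+\frac{\pi^2N}{2(\hat T+2)^2}\leq\Big(hc_h+\frac{\pi^2}{2c_h^2}+o(1)\Big)N^{1/3}.
\]
Since $c_h$ is the unique minimizer of $r\mapsto hr+\pi^2/(2r^2)$, the sequence $\hat z_N$ is a.s.\ admissible.

For $h=0$, \eqref{known} and Lemma~\ref{lem:mode}(ii) show that $N^{-\xi}(\hat x_N+\hat y_N)$ is tight in $(0,\infty)$. So every subsequence has a further subsequence along which $\hat z_N$ is a.s.\ admissible, and it suffices to argue along the latter.

Suppose that $\hat x_N$ takes some value $x$ infinitely often. The second part of \eqref{ratio} and the maximality of $\hat z_N$ then give $\Sigma^-_{x+i}\leq\Sigma_x^-$ for all $i\geq1$. This has probability zero, because $\Sigma^-$ oscillates. Hence $\hat x_N\to\infty$ a.s., and likewise $\hat y_N\to\infty$. Now \eqref{flat} follows from the first part of \eqref{ratio}.

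\paragraph*{Step 2.} By \eqref{flat}, there are integers $n=n_N\to\infty$ such that $\Delta_N(n)\to0$ in probability. Averaging over $o\in\{0,\dots,n-1\}$, we find a deterministic $o=o_N$ such that
\begin{equation}\label{grid}
\bbP\big(\hat x_N\text{ or }\hat y_N\text{ is within distance }\sqrt n\text{ of }o+n\bbZ\big)\leq6/\sqrt n .
\end{equation}
We cut $\bbZ$ into the intervals $[o+jn,o+(j+1)n)$, and $\bbZ^2$ into the corresponding squares. On each square, let $w_N$ be constant and equal to the minimum of $\pi_N$ over that square. Then $w_N\leq\pi_N$ and $w_N(\hat z_N)\geq e^{-\Delta_N(n)}\pi_N(\hat z_N)$. In particular $w_N$ is a weight for large $N$.

We define $z_N=(x_N,y_N)$ as the mode of $\mu_{w_N}$. By Lemma~\ref{lem:mode}(iv), $z_N-\hat z_N$ is tight. So by \eqref{grid}, the distances from $x_N$ and $y_N$ to $o+n\bbZ$ diverge in probability. Proposition~\ref{prop:env} therefore applies to the family of our intervals that are contained in $\bbN_0$, and $E_N$ always occurs. It shows that $(\go_{y_N+j})_{-k<j\leq k}$ converges in law to $(\eta_j)_{-k<j\leq k}$. It also shows that this vector is asymptotically independent of $(\go_{-x_N-i})_{-k<i\leq k}$, which is a function of $(\go^-,x_N)$ as soon as $x_N\geq k$.

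By Lemma~\ref{lem:mode}(iii), all the maximizers of $\mu_{w_N}$ lie in a single square with probability tending to $1$. They then form a product set, so the order in which ties are broken does not matter. We may thus exchange the two coordinates, which identifies the limit of $(\go_{-x_N-i})_{-k<i\leq k}$. Altogether, in the sense of finite-dimensional distributions,
\begin{equation}\label{fdd}
\big((\Sigma^-_{x_N+i}-\Sigma^-_{x_N})_{i},\ (\Sigma^+_{y_N+j}-\Sigma^+_{y_N})_{j}\big)\ \Rightarrow\ (W',W).
\end{equation}

\paragraph*{Step 3.} Let $R_N(i,j):=\mu_N(x_N+i,y_N+j)/\mu_N(z_N)$. By \eqref{flat} and \eqref{fdd}, the finite-dimensional distributions of $R_N$ converge to those of $R(i,j):=e^{\gb(W'_i+W_j)}$. The norms $\|R_N\|_1=1/\mu_N(z_N)$ are tight by Lemma~\ref{lem:mode}(i) and (iv). Consequently $\cZ\cZ'=\|R\|_1$ is a.s.\ finite. By Lemma~\ref{lem:mode}(ii), the sum of $R_N$ outside $[-k,k]^2$ tends to $0$ in probability as $k\to\infty$, uniformly in $N$. Hence $R_N\Rightarrow R$ in $\ell^1(\bbZ^2)$, and normalizing gives \eqref{llt}.

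The left-hand side of \eqref{Z1} equals $-\log\max_z\mu_N(z)$. The maximum is continuous on $\ell^1$ and $\max_j\fg(j)=1/\cZ$, so \eqref{Z1} follows from \eqref{llt}.

Finally, let $h>0$. By Lemma~\ref{lem:fold}, along admissible sequences with $x\wedge y\to\infty$, the quantity maximized in \eqref{Z1} equals
\[
H_N(x,y)+\log\Big(\frac4\pi e^{-h}(e^h-1)^2\Big)+o(1).
\]
We saw in Step~1 that $\hat z_N$ is a.s.\ such a sequence. The same two arguments apply to a maximizer of $H_N$, because $\log\sin\leq0$ and the exponential of the deterministic part of $H_N$ satisfies \eqref{ratio}. The two maxima therefore differ by $\log(\frac8\pi(\cosh h-1))+o(1)$ a.s., which gives \eqref{Z2}. \qed

\section{The case $h<0$: proof of Theorem~\ref{thm:neg}}\label{sec:neg}

Let $v:=\tanh|h|$, so that $\frac{1-v}{1+v}=e^{-2|h|}$. We remove the periodicity by setting
\[
\bar\pi_N(x,y):=\pi_N(x,y)/\vartheta(N+x\vee y).
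\]
By Lemma~\ref{lem:stretch}(ii), along any sequence with $x/N\to0$ and $y/N\to v$,
\begin{equation}\label{ratio2}
\frac{\bar\pi_N(x,y+1)}{\bar\pi_N(x,y)}\to1,\qquad\frac{\bar\pi_N(x+1,y)}{\bar\pi_N(x,y)}\to e^{-|h|}.
\end{equation}
In this section, $\hat z_N=(\hat x_N,\hat y_N)$ denotes the mode of $\mu_{\bar\pi_N}$.

\paragraph*{Step 1.} We locate the mode. Let $\kappa$ be the rate function of the simple random walk, so that $\kappa'=\operatorname{artanh}$ on $(-1,1)$. We compare $\hat z_N$ with $(0,\lfloor vN\rfloor)$, using Lemma~\ref{lem:stretch}(iii) and the strong law. We find that a.s.\ every limit point $(s,t)$ of $\hat z_N/N$ satisfies
\[
|h|(s+t)-\kappa(s+t+s\wedge t)\geq|h|v-\kappa(v).
\]
Since $v$ is the unique maximizer of $r\mapsto|h|r-\kappa(r)$, this forces $(s,t)\in\{(0,v),(v,0)\}$.

We set $\sigma_N:=+$ on $E_N^+:=\{\hat y_N>\hat x_N\}$ and $\sigma_N:=-$ otherwise. We argue on $E_N^+$. The complement is handled by exchanging the coordinates, and by Lemma~\ref{lem:mode}(iii) the rule for ties is irrelevant in this exchange.

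On $E_N^+$ and for large $N$, \eqref{ratio2} gives $\bar\pi_N(\hat z_N)\leq e^{-|h|\hat x_N/2}\,\bar\pi_N(0,\hat y_N)$. By maximality, $\gb\Sigma^-_{\hat x_N}\geq|h|\hat x_N/2$. The strong law then shows that $\hat x_N\ind_{E_N^+}$ is a.s.\ bounded. By \eqref{ratio2} again, there are integers $n=n_N\to\infty$, with $n\leq\sqrt N$, such that
\begin{equation}\label{flat2}
\ind_{E_N^+}\max_{0\leq i\leq n,\ |j|\leq n}\Big|\log\frac{\bar\pi_N(i,\hat y_N+j)}{\bar\pi_N(0,\hat y_N)}+|h|i\Big|\longrightarrow0\qquad\text{in probability.}
\end{equation}

\paragraph*{Step 2.} Choose $o$ as in \eqref{grid}, and let $\cB_N$ consist of the intervals $[o+jn,o+(j+1)n)$ contained in $[vN/2,\infty)$. Put $w_N(x,y):=\min_{y'\in B}\bar\pi_N(x,y')$ if $y\in B\in\cB_N$, and $w_N:=\bar\pi_N$ elsewhere. Then $w_N\leq\bar\pi_N$, and by Step~1 we have $w_N(\hat z_N)/\bar\pi_N(\hat z_N)\to1$ in probability.

By Lemma~\ref{lem:mode}(iv), the mode $(x_N,y_N)$ of $\mu_{w_N}$ is at a tight distance from $\hat z_N$. Thus \eqref{far} holds, and the event $E_N$ of Proposition~\ref{prop:env} differs from $E_N^+$ by an event of vanishing probability. We set $r_N:=y_N$ on $E_N^+$. The proposition with $F_N=1$ shows that, on $E_N^+$, the pair
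\[
\big((N+r_N)\bmod2,\ (\Sigma^+_{r_N+j}-\Sigma^+_{r_N})_{|j|\leq k}\big)
\]
is asymptotically distributed as $(\varepsilon,(W_j)_{|j|\leq k})$, for every $k$.

\paragraph*{Step 3.} By \eqref{flat2}, on $E_N^+$ and for $(i,j)$ in the window $[0,k]\times[-k,k]$, the mass $\mu_N(i,r_N+j)$ is proportional to
\[
(1+o(1))\ e^{\gb\Sigma_i^--|h|i}\times\vartheta(N+r_N+j)\,e^{\gb(\Sigma^+_{r_N+j}-\Sigma^+_{r_N})},
\]
where $o(1)$ tends to $0$ in probability. Conditioned on the window, the polymer measure is thus asymptotically a product. Its first factor is $\lambda^-(\,\cdot\mid[0,k])$, and its second factor converges in law to $\fg_h(\,\cdot\mid[-k,k])$.

Since $\mu_N\leq e^{|h|}\mu_{\bar\pi_N}$, Lemma~\ref{lem:mode}(ii) shows that on $E_N^+$ the mass outside the window vanishes in probability as $k\to\infty$, uniformly in $N$. The measure $\lambda^-$ is well defined by the strong law. So is $\fg_h$, because the case $h>0$ of Section~\ref{sec:pos} gives $\cZ<\infty$ a.s.\ for every centered law. Letting $N\to\infty$ and then $k\to\infty$ proves both assertions. \qed

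\appendix
\section{Technical estimates}\label{app}

Below, $x,y\geq0$ depend on $N$, and $T:=x+y$. Recall that $p_N(x,y)=p_N(y,x)$.

\subsection{Folding}

The asymptotic formula in the next lemma is contained in \cite[Theorem~1.4]{Bo22}. We recall its short proof.

\begin{lemma}\label{lem:fold}
We always have $p_N(x,y)\leq\sqrt{T+1}\,e^{-\pi^2N/(2(T+2)^2)}$. If $h>0$, $T\sim c_hN^{1/3}$ and $x\leq y$, then
\[
p_N(x,y)\sim\frac4\pi(e^h-1)\Big(e^h\sin\frac{\pi(x+1)}T-\sin\frac{\pi x}T\Big)e^{-\pi^2N/(2T^2)}.
\]
\end{lemma}

\begin{proof}
Let $f(a,b):=\bP(-a<S_n<b\text{ for all }n\leq N)$ and $t:=a+b$. The transition matrix of the killed walk has size $t-1$ and operator norm $\cos(\pi/t)\leq e^{-\pi^2/(2t^2)}$. Since $p_N(x,y)\leq f(x+1,y+1)$, the first claim follows. Diagonalizing this matrix \cite[Ch.~XIV]{Fe} gives
\[
f(a,b)=\frac2t\sum_{1\leq j<t,\ j\text{ odd}}\cos^N\Big(\frac{\pi j}t\Big)\sin\Big(\frac{\pi ja}t\Big)\cot\Big(\frac{\pi j}{2t}\Big).
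\]
Let $t\sim c_hN^{1/3}$. Relative to the term $j=1$, the term $j=t-1$ is $O(t^{-2})$. As $|\sin ju|\leq j|\sin u|$, the other terms have total relative size $O\big(t\cos^N(2\pi/t)/\cos^N(\pi/t)\big)=o(1)$. Moreover $\pi^2N/T^3\to h$. Hence, for $t=T+i$ with $i\in\{0,1,2\}$, uniformly in $a$,
\[
f(a,b)=(1+o(1))\frac4\pi\sin\Big(\frac{\pi a}t\Big)\,e^{ih}\,e^{-\pi^2N/(2T^2)}.
\]
We insert this in $p_N(x,y)=f(x+1,y+1)-f(x,y+1)-f(x+1,y)+f(x,y)$. Since $e^h>1$, the main term obtained is of the same order as $f(x+1,y+1)$, so the errors are negligible.
\end{proof}

\subsection{Stretching}

\begin{lemma}\label{lem:stretch}
\begin{enumerate}
\item[(i)] If $N^{3/5}\ll T\ll N$, then $p_N(x+1,y)/p_N(x,y)\to1$.
\item[(ii)] Suppose that $x/N\to0$ and $y/N\to v\in(0,1)$, and let $\theta:=\frac{1-v}{1+v}$. Then $p_N(x+1,y)/p_N(x,y)\to\theta$. The ratio $p_N(x,y+1)/p_N(x,y)$ is $1+o(1)$ when $N+y$ is odd, and $\theta+o(1)$ when $N+y$ is even.
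\item[(iii)] We always have $p_N(x,y)\leq4e^{-N\kappa((T+x\wedge y)/N)}$. In the setting of (ii), $p_N(x,y)=e^{-N\kappa(v)+o(N)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g(j):=\bP(M_N^+=j)$, $\bar g(j):=\bP(M_N^+\geq j)$ and $d(j):=g(j)-g(j+2)$. For $0\leq j\leq N$ and $l:=\lceil(N+j)/2\rceil$, the reflection principle \cite[Ch.~III]{Fe} gives
\begin{equation}\label{gd}
g(j)=2^{-N}\binom Nl,\qquad\frac{g(j+2)}{g(j)}=\frac{N-l}{l+1}\leq e^{-j/N},\qquad d(j)=\frac{2l+1-N}{l+1}\,g(j)\geq\frac{g(j)}{N+1}.
\end{equation}

Let $a,b\geq0$ with $a+b\geq1$. By the strong Markov property and symmetry, the walk visits $-a$ and then $b$ by time $N$ with probability $\bar g(2a+b)$. The opposite order has probability $\bar g(a+2b)$. If both events occur, the walk makes three alternating visits. Thus
\begin{equation}\label{incl}
0\leq\bar g(2a+b)+\bar g(a+2b)-\bP(M_N^-\leq-a,\,M_N^+\geq b)\leq\bar g(3a+2b)+\bar g(2a+3b).
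\end{equation}
Put $m:=T+x\wedge y$. Taking the mixed difference over $a\in\{x,x+1\}$ and $b\in\{y,y+1\}$, we obtain
\[
|p_N(x,y)-d(2x+y)-d(x+2y)|\leq4\bar g(m+T)\leq4(N+1)^2e^{-\lfloor T/2\rfloor T/N}d(m).
\]
The last step uses \eqref{gd} and the monotonicity of $g$. In the settings of (i) and (ii), it follows that $p_N(x,y)\sim d(2x+y)+d(x+2y)$. In (ii), the second term is exponentially smaller than the first, again by \eqref{gd}.

If $j\to\infty$ and $j/N\to v\in[0,1)$, then \eqref{gd} gives $d(j+2)/d(j)\to\frac{1-v}{1+v}$. Also, $d(j)$ depends on $j$ only through $l$. So $d(j+1)=d(j)$ when $N+j$ is odd, and $d(j+1)=d(j+2)$ when $N+j$ is even. This proves (i) and (ii).

The upper bound in (iii) follows from \eqref{incl} and the Chernoff bound $\bar g(j)\leq2e^{-N\kappa(j/N)}$. The last claim is Stirling's formula applied to $d(2x+y)$.
\end{proof}

\end{document}
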